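\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\N{\mathbb N}
\def\rr{\tilde r}

\begin{document}

\title{Online size Ramsey numbers:\\ Long paths and cycles vs even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Builder picks edges of $K_\N$ one at a time, and Painter immediately makes each of them red or blue. The online size Ramsey number $\rr(G,H)$ is the least number of rounds in which Builder can secure a red $G$ or a blue $H$. Adamski and Bednarska-Bzd\k{e}ga showed that $\rr(C_4,P_n)=2n-2$ for $n\ge 8$. For longer even cycles the value has been known only up to an additive term proportional to the length of the cycle. We prove that $\rr(C_{2k},P_n)=2n-2$ for every $k\ge 2$ and $n\ge Ck^4$, where $C$ is an absolute constant. In the same range we show that $\rr(C_{2k},C_n)$ equals $2n-1$ for even $n$ and $2n$ for odd $n$.
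\end{abstract}

\section{Introduction}

The online Ramsey game, which goes back to Beck \cite{beck}, is played by Builder and Painter on the complete graph $K_\N$. A round consists of Builder selecting an edge and Painter colouring it red or blue. For finite graphs $G$ and $H$, the online size Ramsey number $\rr(G,H)$ is the least $t$ such that Builder can obtain a red copy of $G$ or a blue copy of $H$ within $t$ rounds, however Painter plays. We write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices.

Exact values are rare, especially when $H$ is a long cycle. The numbers $\rr(P_3,C_n)$ were found by Cyman, Dzido, Lapinskas and Lo \cite{lo}, and $\rr(K_{1,3},C_n)$ by Zhi and Zhang \cite{zz}. Cyman and Dzido \cite{cd} computed $\rr(C_4,C_n)$ for $n\le 7$.

We consider the case in which $G$ is an even cycle. It was shown in \cite{lo} that for connected $H$, Builder needs at least $v(H)+e(H)-1$ rounds to obtain a blue $H$ or any red cycle. Hence $\rr(C_{2k},P_n)\ge 2n-2$ and $\rr(C_{2k},C_n)\ge 2n-1$. Adamski and Bednarska-Bzd\k{e}ga \cite{c4} proved that $\rr(C_4,P_n)=2n-2$ for $n\ge 8$, and conjectured that $\rr(C_{2k},P_n)=2n+o(n)$ for each fixed $k$. Together with Bla\v{z}ej \cite{abb}, they confirmed this by showing that
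$$\rr(C_{2k},P_n)\le\rr(C_{2k},C_n)\le 2n+40k\qquad\text{for } n\ge 6k.$$
They left open the exact value of $\rr(C_{2k},P_n)$ for every $k\ge 3$, and the recent paper \cite{bc} lists the exact value of $\rr(C_{2k},C_n)$ as unknown. We determine both numbers for all $k$ and all large $n$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $k\ge 2$ and $n\ge Ck^4$,
$$\rr(C_{2k},P_n)=2n-2\qquad\text{and}\qquad
\rr(C_{2k},C_n)=\begin{cases}2n-1&\text{if $n$ is even,}\\ 2n&\text{if $n$ is odd.}\end{cases}$$
\end{theorem}

The lower bound of \cite{lo} holds even if Painter has to avoid all red cycles. So the theorem also settles the game in which any red graph from a family $\mathcal F$ of cycles is a win for Builder, provided that one of the cycles is even.

\begin{cor}
If $\mathcal F$ is a family of cycles containing $C_{2k}$ and $n\ge Ck^4$, then $\rr(\mathcal F,P_n)=2n-2$.
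\end{cor}

Some condition on $n$ is necessary. Painter can colour the first $n-2$ edges blue and the next $2k-1$ edges red, so $\rr(C_{2k},P_n)>2n-2$ when $n<2k$. We have not been able to close the gap between $2k$ and $Ck^4$, and for $C_4$ versus a path the range in \cite{c4} is better than ours. We expect that the right threshold is linear.

\begin{conjecture}
There is an absolute constant $C$ such that the formulae of Theorem \ref{main} hold for all $k\ge 2$ and $n\ge Ck$.
\end{conjecture}

As with the butterflies of \cite{c4}, Builder grows a red tree and then selects edges that Painter cannot colour red. He has no rounds to spare, so the difficulty lies in the edges that Painter colours blue voluntarily. We show that if there are many of them, and few vertices of the tree still need blue edges, then Builder saves enough rounds to finish by means of the estimates of \cite{abb}. This is done in Section \ref{prelim}. In Section \ref{strategy} we describe a strategy which either reaches such a position or builds a tree flexible enough to absorb all of Painter's deviations at no cost. The lower bounds are in Section \ref{final}. No computer calculations are used.

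\section{Preliminaries}\label{prelim}

Throughout, $k\ge 2$ and $\ell=2k-1$. Constants in $O(\cdot)$ are absolute. In the \emph{restricted game} Painter is forbidden to complete a red $C_{2k}$. An edge whose ends are joined by a red path of length $\ell$ must then be coloured blue, and we call it \emph{forced}. Builder may select an edge again; this costs a round and the edge keeps its colour. The upper bounds in Theorem \ref{main} amount to the following statement.

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that for $n\ge Ck^4$ Builder can obtain each of the following in the restricted game:
\begin{enumerate}[label=(\roman*)]
\item a blue $P_n$ within $2n-2$ rounds;
\item a blue $C_n$ within $2n-1$ rounds if $n$ is even, and within $2n$ rounds if $n$ is odd.
\end{enumerate}
\end{theorem}

Until Section \ref{final} we consider only the restricted game. We use two results from \cite{abb}: their bound for even cycles and their theorem on shortening cycles.

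\begin{lemma}[\cite{abb}]\label{known}
Let $s\ge 6k$.
\begin{enumerate}[label=(\roman*)]
\item Builder can obtain a blue $C_s$ within $2s+40k$ rounds.
\item If the board contains a blue $C_{s+h}$ with $0\le h\le 2s$, then Builder can obtain a blue $C_s$ within $6k+10$ more rounds.
\end{enumerate}
\end{lemma}

The proof of the next lemma follows the plan of \cite{abb}: connect the blue paths, close a cycle, and shorten it. A single vertex counts as a blue path.

\begin{lemma}\label{crude}
Let $n\ge 6k$. Suppose that the board contains $q$ disjoint blue paths with $v\le n$ vertices in total. Then Builder can obtain a blue $C_n$ within $2(n-v)+14q+52\ell$ more rounds.
\end{lemma}

\begin{proof}
By Lemma \ref{known}(i), Builder obtains a blue path on $n-v+6k$ new vertices within $2(n-v)+52k$ rounds. He now has $q+1$ blue paths on $n+6k$ vertices.

He keeps a red path $R$ on at most $\ell-1$ vertices, disjoint from his blue paths and initially empty. While there are at least three blue paths, he makes the following step. If $R$ is empty, he moves an end of a blue path to $R$. Otherwise he takes ends $a_1,a_2,a_3$ of three different blue paths and selects all edges between them and the ends of $R$. If some end of $R$ receives two blue edges, he deletes it from $R$ and uses it to connect two blue paths. If not, each end of $R$ has red edges to at least two of the $a_i$. When $v(R)<\ell-1$, he extends $R$ by such an $a_i$, deleting $a_i$ from its blue path. When $v(R)=\ell-1$, some edge $a_ia_j$ with $i\ne j$ is forced, and he selects it to connect two blue paths.

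A step takes at most $7$ rounds. At most $q$ steps connect paths and at most $q+\ell$ steps extend $R$. So after at most $14q+7\ell$ rounds there are at most two blue paths, and only the at most $2k-2$ vertices of $R$ are lost.

Suppose that two paths remain. If one has fewer than $k$ vertices, Builder discards it. Otherwise he selects a $2k$-cycle alternating between the first $k$ vertices of one path and the first $k$ vertices of the other. One of its edges is blue, which gives a single blue path at a loss of at most $2k-2$ vertices. The same procedure, applied to the first $k$ and the last $k$ vertices of this path, gives a blue cycle at a further loss of at most $2k-2$ vertices. The length of the cycle is between $n$ and $n+6k$, so Lemma \ref{known}(ii) applies. The total number of rounds is at most
$$2(n-v)+52k+14q+7\ell+4k+6k+10\le 2(n-v)+14q+52\ell.\qedhere$$
\end{proof}

We now describe the positions that Builder maintains. He keeps a finite set $V$ containing the ends of all coloured edges. Vertices outside $V$ are \emph{free}. The blue graph on $V$ is a union of disjoint paths, and $q$ denotes their number. A vertex of blue degree $d$ has $2-d$ \emph{slots}. It is \emph{clean} if it has two slots, \emph{live} if it has at least one, and \emph{dead} otherwise. Every blue path has exactly two slots, and we call them \emph{opposite}. We write $\lambda(A)$ for the number of slots in a set or subgraph $A$.

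Builder also keeps a rooted red tree $T$ with $V(T)\subseteq V$. Dead leaves other than the root are always deleted from $T$. The live vertices outside $T$ are called \emph{loose}. Each of them has exactly one slot, and $L$ denotes their set. Let $\rho$ be the number of rounds in which the answer was red, and define the \emph{gain} by $g=|V|-\rho$. At the start, $V$ and $T$ consist of one vertex, so $g=1$. Builder maintains the inequality
\begin{equation}\label{inv}
g\ge |L|+1.
\end{equation}

He uses three operations.
\begin{itemize}
\item To \emph{join} two non-opposite slots is to select a forced edge between their vertices. This does not change $g$. Note that among any three slots there are two non-opposite ones. If a clean vertex has forced edges to two non-opposite slots, it can be joined to both.
\item To \emph{probe} a live vertex $h\in V(T)$ with $z$ is to select $hz$. Here $z$ is either free, or loose and not on the blue path of $h$. If the answer is red, $z$ becomes a leaf of $T$.

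If $z$ is free, a red answer changes neither $g$ nor $L$, while a blue answer makes $z$ loose and raises $g$ by one. If $z$ is loose, it leaves $L$ in either case; a red answer lowers $g$ by one, and a blue answer does not change $g$. Thus probes preserve \eqref{inv}.
\item To \emph{release} a leaf of $T$ with one slot is to delete it from $T$, making it loose. This takes no round, but it requires a check of \eqref{inv}.
\end{itemize}
Every blue answer connects two different blue paths, so the number of rounds played is
\begin{equation}\label{rounds}
\rho+|V|-q=2|V|-g-q.
\end{equation}

The next lemma shows that a large gain wins, provided that $T$ has few slots. The point is that $2\ell$ ends of blue paths can be paired up using only $2\ell-1$ red edges.

\begin{lemma}\label{gain}
Let $n\ge 6k$. Suppose that $|V|\le n$, that \eqref{inv} holds, and that
$$g\ge 6\ell\,(\lambda(T)+120\ell).$$
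Then Builder can obtain a blue $C_n$, and hence a blue $P_n$, by round $2n-2$.
\end{lemma}

\begin{proof}
We claim that if there are at least $6\ell$ blue paths, then for some $1\le j\le 3\ell$ Builder can reduce their number by $j$ within $3j-1$ rounds.

He chooses one end from each of $6\ell$ blue paths and grows a red path on these vertices, starting from one of them. In every round he selects an edge from the last vertex of the red path to a chosen vertex not yet used. After a red answer he appends the new vertex. After a blue answer he discards both ends of the edge. He stops when the red path is empty, or has $2\ell$ vertices, or when there have been $2\ell$ blue answers.

Suppose that he stops with $r$ blue answers and a red path $x_1\ldots x_p$. He has used $2r+p\le 6\ell$ vertices and $2r+p-1$ rounds. If $p=2\ell$, he also selects the forced edges $x_ix_{i+\ell}$ for $1\le i\le\ell$, and we take $j=r+\ell$. Otherwise $p=0$ or $p<2\ell=r$, and we take $j=r$. In each case he has played at most $3j-1$ rounds. The $j$ new blue edges form a matching on ends of different blue paths, which proves the claim.

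Let $\lambda=\lambda(T)$, and let $s=g-|L|\ge 0$. Since $2q=\lambda+|L|$, by \eqref{rounds} the number of rounds played so far is $2|V|-s-3q+\lambda$. Builder applies the claim until $q'<6\ell$ paths remain. There are at least $q/(3\ell)-2$ applications, so this takes at most $3(q-q')-q/(3\ell)+2$ rounds. Then he uses Lemma \ref{crude}. The whole game lasts at most
$$2n-s-\frac{q}{3\ell}+\lambda+11q'+52\ell+2\le 2n-\frac{g}{6\ell}+\lambda+118\ell+2\le 2n-2$$
rounds, where we used $g\le s+2q$.
\end{proof}

The \emph{depth} of a vertex of $T$ is its distance in $T$ from the root $c$. A \emph{branch} is a component of $T-c$. If two vertices lie in different branches and their depths add up to $\ell$, then the edge between them is forced. For odd $a$ with $1\le a\le\ell-2$, the \emph{block} $B_a$ consists of the slots at depth $a$ (its \emph{odd side}) and the slots at depth $\ell-a$ (its \emph{even side}). Let $d_a$ be the size of the even side minus the size of the odd side.

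\begin{lemma}\label{blocks}
Suppose that all live vertices of $T$ have depth at most $\ell-1$ and that no branch has more than $18$ slots at one depth.
\begin{enumerate}[label=(\roman*)]
\item By joining slots, Builder can reach a position with $\lambda(T)\le 19\ell+\sum_a|d_a|$.
\item Suppose in addition that $L=\emptyset$, the root is dead, and the two sides of each block have the same size, which is at least $75$. Suppose also that for each odd $a$ with $3\le a\le \ell-2$ some blue path has one slot in $B_a$ and the other in $B_{a-2}$. Then forced edges complete the blue graph to a Hamilton cycle on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two slots an \emph{admissible pair} if they lie on different sides of one block and in different branches.

(i) Builder joins non-opposite admissible pairs for as long as possible. He can continue in a block if one side is nonempty and the other has at least $20$ slots. So in the end $B_a$ has at most $\max\{38,|d_a|\}$ slots. There are $(\ell-1)/2$ blocks, and the root has at most two slots.

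(ii) Each slot forms an admissible pair with all but at most $18$ slots of the other side of its block. By Hall's theorem, each block has a perfect matching of admissible pairs. These matchings and the blue edges form a $2$-regular multigraph on $V$. Choose the matchings so that it has as few cycles as possible.

Let $uv$ and $u'v'$ be matching edges of one block, with $u,u'$ on the odd side. Call them \emph{compatible} if $uv'$ and $u'v$ are admissible. Compatible edges lie on the same cycle, since otherwise replacing them by $uv'$ and $u'v$ would merge two cycles. Every edge is incompatible with at most $36$ others, so any two edges of a block are compatible with a common third edge. Hence all matching edges of a block lie on one cycle. By the last assumption, this cycle is the same for all blocks. Every cycle contains a matching edge, because the blue graph is a forest. So there is only one cycle.
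\end{proof}

Our last tool is a variant of the path-growing strategy of Grytczuk, Kierstead and Pra\l at \cite{gkp}. Builder will keep a set $X$ of live leaves of depth $1$, called the \emph{reserve}; vertices leave $X$ when they die. A \emph{handle} is a branch that is a path $h_1\ldots h_j$ of live vertices, where $h_i$ has depth $i$. It may be empty. An empty handle is \emph{started} by moving a vertex from $X$ to it.

Let $2\le t\le \ell-1$ and $j<t$. To \emph{dig to depth $t$}, Builder repeatedly probes the last vertex $h_j$ of the handle with a free vertex, starting the handle whenever it is empty. If $h_j$ dies, it disappears from the handle. After a red answer the new vertex extends the handle if $j<t-1$. If $j=t-1$, it is called a \emph{new leaf}, and Builder deals with it before the next probe. A new leaf is clean and has forced edges to all vertices of depth $\ell-t$ in other branches. The handle shrinks only after a blue answer. Hence, in a period with $r$ blue answers to probes, at most $\ell+r$ vertices are added to it.

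\section{Proof of Theorem \ref{main2}}\label{strategy}

Put
$$K=1000\ell^2,\qquad N=25K,\qquad M=100K.$$
If the hypothesis of Lemma \ref{gain} ever holds, Builder switches to that lemma and wins. We may therefore assume that, as long as $|V|\le n$,
\begin{equation}\label{small}
g<6\ell\,(\lambda(T)+120\ell);\quad\text{in particular, $g<K$ whenever $\lambda(T)\le 40\ell$.}
\end{equation}

The strategy has four stages. We will see that the first three use $O(\ell^4)$ vertices. We choose $C$ so that this number is at most $n/2$ and $n\ge 100K$.

\subsection{Stage 1: a large star}

The aim of this stage is a reserve of $M$ clean vertices. Painter can stop the growth of a star by killing its centre. Builder then uses up its leaves and tries again, leaving no slots behind.

The stage is divided into phases. A phase begins with a live root $c$, in one of two states.
\begin{itemize}
\item \emph{Plain.} The root is clean and is the only vertex of $T$.
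\item \emph{Marked.} The tree consists of $c$, a handle with at most $\ell-3$ vertices, and a reserve $X=\{x\}$, where $x$ has one slot.
\end{itemize}
The first phase is plain. In each phase Builder first probes $c$ with free vertices, adding to $X$ those that receive a red edge. If $X$ comes to contain $M$ clean vertices, Stage 1 is over. Otherwise $c$ dies, and Builder digs to depth $\ell-1$, subject to the three rules below. At all times $X$ has at most one vertex that is not clean.

\begin{enumerate}[label=(R\arabic*)]
\item \emph{The handle is empty.} If $|X|\ge 2$, Builder starts the handle with a clean vertex. If $X$ consists of one clean vertex, it becomes the root of a new plain phase. In the remaining cases, Builder releases the vertex of $X$, if there is one, and begins a plain phase with a free vertex as the root. The new root raises $g$ by one, so \eqref{inv} is preserved.

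By this rule, $X$ is nonempty whenever the handle is nonempty.

\item \emph{All vertices of $X$ are clean.} This happens only in a plain phase. The first time the handle has $\ell-2$ vertices, Builder probes $h_{\ell-2}$ with a loose vertex $z$. A suitable $z$ exists: the death of $c$ produced two loose vertices, and at most one of them lies on the blue path of $h_{\ell-2}$.

If the answer is red, he joins $z$ to a vertex of $X$. If it is blue, then $g\ge |L|+2$. In this case he goes on digging, joins the first new leaf of the phase to a vertex of $X$, and releases this leaf, which preserves \eqref{inv}. In both cases, unless the phase has ended by (R1), $X$ now has a vertex with one slot.

\item \emph{A new leaf $y$ appears and $X$ has a vertex $x$ with one slot.} If $X$ has a clean vertex $x'$, Builder joins $y$ to $x$ and to $x'$. Then $x'$ takes over the role of $x$. If $X=\{x\}$, he joins $y$ to $x$ only and begins a marked phase. Its root is $h_{\ell-2}$, its reserve is $\{y\}$, and its handle is $h_{\ell-3}\ldots h_1$. The old root and $x$ are dead and disappear from $T$.
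\end{enumerate}

The death of the root raises $g$ by two in a plain phase and by at least one in a marked phase. The gain can fall only in (R2), by one, and at most once in a plain phase. So every completed phase raises $g$. Moreover,
\begin{equation}\label{two}
g\ge 2\quad\text{from the first blue answer to a probe onwards.}
\end{equation}
This remains true until $|V|=n$, because before then the later stages use only probes with free vertices.

At the start of a phase we have $\lambda(T)\le 2\ell$, so by \eqref{small} there are fewer than $K$ phases. Throughout the stage $\lambda(T)=O(M)$, so $g=O(\ell M)$. There are at most $K$ probes with loose vertices, and hence $O(\ell M)$ blue answers to probes in total. Each phase adds $O(M)$ vertices to $X$ and produces $O(M)$ new leaves. Consequently the stage ends, having used $O(KM+\ell M)=O(\ell^4)$ vertices.

From now on the root $c$ is fixed. We keep only the $M$ clean vertices in $X$. The handle and the remaining vertex of $X$, if any, are declared \emph{debris}. The debris has at most three slots at each depth.

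\subsection{Stage 2: tripods}

A \emph{tripod} consists of the following clean vertices of $T$:
\begin{itemize}
\item a vertex $x$ of depth $1$, its \emph{top};
\item three disjoint paths descending from $x$, its \emph{legs}, each with one vertex at each of the depths $2,\ldots,\ell-1$;
\item two extra leaves, one of depth $1$ and one of depth $\ell-2$.
\end{itemize}
For $\ell\ge 5$ the second extra leaf is attached to the first leg. For $\ell=3$ both extra leaves have depth $1$. Let $t_i$ be the number of slots of a tripod at depth $i$, where $1\le i\le \ell-1$. Then $t_i=6$, except that $t_1=4$ and $t_{\ell-2}=8$ when $\ell\ge 5$.

Let $a$ be odd with $3\le a\le\ell-2$. An \emph{$a$-link} is an edge from the vertex of depth $a$ on one leg to the vertex of depth $\ell+2-a$ on the cyclically next leg. A tripod has three $a$-links, and they are forced, since $(a-1)+(\ell+1-a)=\ell$. Selecting an $a$-link uses one slot of the odd side of $B_a$ and one slot of the even side of $B_{a-2}$. It creates a blue path whose two slots lie on these same two sides. All the links together form a matching, so any set of them may be selected. For $\ell=3$ there is only one block and there are no links.

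In Stage 2 Builder repeatedly attempts to build a tripod. He takes its vertices of depth $1$ from $X$ and obtains the others by probes with free vertices. At the first blue answer the attempt fails, and its vertices in $T$ are added to the debris.

After each failure Builder \emph{sweeps} the debris, using a new, initially empty handle. He considers $t=1,\ldots,\ell-1$ in turn. As long as the debris has at least three slots at depth $\ell-t$, he obtains a clean leaf of depth $t$ and joins it to two non-opposite debris slots at depth $\ell-t$. He takes this leaf from $X$ if $t=1$, and obtains it by digging to depth $t$ otherwise. In both cases its branch contains no debris, so the edges are forced. At the end of the sweep the handle is added to the debris, which then has at most four slots at each depth.

The stage stops as soon as there are $N$ tripods or $g\ge K$. If this interrupts a sweep, the handle is added to the debris. In every case the debris has at most $4+8+2=14$ slots at each depth.

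We check that the reserve does not run out. Each blue answer to a probe raises $g$, so there are at most $K$ of them. Hence there are at most $N+K$ attempts and at most $K$ sweeps. An attempt takes at most three vertices from $X$, and a sweep takes at most five for $t=1$. Handles are started at most $2K$ times. In total at most $3N+10K<M$ vertices are taken from $X$. The stage uses $O(\ell K)=O(\ell^3)$ vertices.

\subsection{Stage 3: removing the reserve}

With a new handle, Builder digs to depth $\ell-1$ and joins each new leaf to two non-opposite slots of $X$. He stops as soon as $\lambda(X)\le 2$, and adds $X$ and the handle to the debris. During this stage $\lambda(T)=O(\ell N+M)=O(\ell^3)$. By \eqref{small} there are $O(\ell^4)$ blue answers to probes, so the stage ends, having used $O(\ell^4)$ vertices.

Now every live vertex of $T$ is the root, or lies in a tripod, or is debris. The debris has at most $18$ slots at each of the depths $1,\ldots,\ell-1$, and none at greater depths.

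Suppose that $g\ge K$. Builder selects two $a$-links in every tripod, for every $a$. By the values of $t_i$, each tripod then contributes equally to the two sides of every block. Hence $\sum_a|d_a|\le 18\ell$. By Lemma \ref{blocks}(i) he reaches $\lambda(T)\le 37\ell$, contrary to \eqref{small}. So we may assume that $g<K$, and therefore that there are $N$ tripods.

\subsection{Stage 4: using all vertices}

Let $D$ be the number of slots of $T$ at even depths, including the root, minus the number at odd depths. A tripod contributes $0$ to $D$, so initially $|D|\le 18\ell$.

Builder plays \emph{moves}, each of which uses a free or loose vertex $z$ and takes place in some tripod. Let $x$ be the top of this tripod and $y$ the last vertex of its first leg. Let $Q$ be the set of children of $x$ that are not on the first leg. There are two kinds of moves.
\begin{itemize}
\item If $D\le 0$, Builder probes $x$ with $z$.
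\item If $D>0$, Builder probes $y$ with $z$. If the answer is red, then $z$ is at distance $\ell$ from $c$ and from every vertex of $Q$. Builder kills $z$ by joining it to slots of $Q\cup\{c\}$, and he uses one slot of $c$ if $c$ is live.
\end{itemize}
A move of the first kind increases $D$, and a move of the second kind decreases it. The change is $2$ if $z$ is free and the answer is red, and it is $1$ otherwise. Thus after at most $18\ell$ moves $D$ lies in $I=\{-1,0,1,2\}$, and it stays there. Once $D\in I$, a move with a free vertex and a red answer is followed by a move of the other kind.

Builder first makes moves with free vertices, until $|V|=n$ or $g=K$. If $|V|=n$ and $g<K$, he then makes one move with each loose vertex.

He passes to an unused tripod at the first move, after every blue answer, whenever a move is of the same kind as the previous one, and for every move with a loose vertex. So the moves in one tripod alternate in kind, and only the last of them can have a blue answer. It follows that the probed vertex is always clean, and that $\lambda(Q)\ge 4$ before every move of the second kind. Hence all the required probes and joins are possible. Since $c$ supplies at most two slots, we always have $2\le\lambda(Q)\le 8$.

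There are at most $K$ blue answers to probes with free vertices, and fewer than $K$ loose vertices to be used. Allowing for two more tripods, needed at the very end, at most
$$1+K+18\ell+K+2\le 3K$$
tripods are used. In each of them the numbers of slots at the various depths change by at most $5$ in total. Let $\lambda_i$ denote the number of slots of $T$ at depth $i$. Between moves the assumptions of Lemma \ref{blocks}(i) hold, and
\begin{equation}\label{dev}
\sum_{i=1}^{\ell-1}|\lambda_i-Nt_i|\le 18\ell+15K\le 16K.
\end{equation}

\begin{lemma}\label{balance}
At any time between moves, Builder can select links in unused tripods, at least one $a$-link for each odd $a$ with $3\le a\le \ell-2$, so that afterwards:
\begin{itemize}
\item $d_a=0$ for $a<\ell-2$, and $d_{\ell-2}=D-\lambda(\{c\})$;
\item the odd side of each block has at least $75$ slots.
\end{itemize}
\end{lemma}

\begin{proof}
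For odd $a\le\ell-2$ let
$$F_a=\sum_{b<a,\ b\text{ odd}}(\lambda_{\ell-b}-\lambda_b).$$
If each $\lambda_i$ were equal to $Nt_i$, we would have $F_a=2N$ for $a\ge 3$. By \eqref{dev},
$$34K\le F_a\le 66K=3(N-3K)\qquad\text{for } a\ge 3.$$
So Builder can select exactly $F_a$ of the $a$-links in unused tripods.

The odd side of $B_a$ then has $\lambda_a-F_a$ slots, which is at least $4N-16K\ge 75$ by \eqref{dev}. For $a<\ell-2$ the even side has $\lambda_{\ell-a}-F_{a+2}=\lambda_a-F_a$ slots. Finally, $d_{\ell-2}=\lambda_2-\lambda_{\ell-2}+F_{\ell-2}=D-\lambda(\{c\})$.
\end{proof}

If $g$ reaches $K$, Builder applies Lemma \ref{balance} and then Lemma \ref{blocks}(i). Since $|D|\le 18\ell$, he obtains $\lambda(T)\le 37\ell+2\le 40\ell$, contrary to \eqref{small}.

We may therefore assume that $|V|$ reaches $n$ while the gain is some $g_0<K$. At least $n/2\ge 50K$ moves have been made by then, and at most $K$ of them had a blue answer. Hence $D\in I$. Also, at least two moves of the second kind had a red answer, so $c$ is dead.

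After the moves with loose vertices we have $L=\emptyset$ and, by \eqref{inv}, $\rho\le n-1$. Moreover, $D\equiv\lambda(T)=2q\pmod 2$, so $D\in\{0,2\}$.

\subsubsection{The case $D=0$}

By Lemma \ref{balance} and Lemma \ref{blocks}(ii), Builder completes a blue Hamilton cycle on $V$ using only forced edges. All blue edges lie on this cycle. So the game lasts $\rho+n\le 2n-1$ rounds, and a blue $P_n$ is present one round before its end.

\subsubsection{The case $D=2$}

A move with a loose vertex takes $D$ from $I$ to $\{0,1\}$. Hence no such move was made, and $\rho=n-g_0$. From now on we need neither \eqref{inv} nor \eqref{small}.

In an unused tripod, Builder joins the last vertex $y$ of the first leg to an extra leaf of depth $1$. Then he releases $y$. As $y$ had even depth, now $D=1$. One more move, made with the loose vertex $y$ in another unused tripod, gives $D=0$ and $L=\emptyset$. As in the previous case, Builder then completes a blue $C_n$. The game lasts at most
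$$(n-g_0+1)+n=2n+1-g_0$$
rounds. This is at most $2n$, as required for odd $n$.

For even $n$ we need $g_0\ge 2$. Suppose that $g_0=1$. By \eqref{two}, no probe had been answered blue when $|V|$ reached $n$. At that moment the red graph was a spanning tree of $V$, and every blue edge was forced. Let $V_0$ and $V_1$ be the bipartition classes of this tree, with $c\in V_0$. Every blue edge joins $V_0$ to $V_1$, so $2=D=2(|V_0|-|V_1|)$. Hence $n$ is odd. This proves part (ii) of Theorem \ref{main2}.

To obtain a path, Builder does not select the edge of the last probe, but proceeds as if it had been coloured blue. The resulting Hamilton cycle contains this edge, and its other $n-1$ edges form a blue $P_n$. Since $\rho\le n-1$, the game lasts at most $2n-2$ rounds. This proves part (i) and completes the proof of Theorem \ref{main2}. \qed

\section{Proof of Theorem \ref{main}}\label{final}

The upper bounds follow from Theorem \ref{main2}, because Builder wins as soon as Painter completes a red $C_{2k}$.

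The lower bounds $2n-2$ and $2n-1$ are those of \cite{lo}, and a similar argument gives the extra round for odd $n$. Let Painter colour an edge red unless this creates a red $C_{2k}$. Then the ends of every blue edge are joined by a red path of odd length. Hence a blue $P_n$ or $C_n$ lies within one component of the red graph, and this component has at least $n-1$ edges. This gives $\rr(C_{2k},P_n)\ge 2n-2$ and $\rr(C_{2k},C_n)\ge 2n-1$.

If $n$ is odd, then replacing each edge of a blue $C_n$ by a red path of odd length gives a closed red walk of odd length. So the red component is not a tree, and it has at least $n$ edges. Therefore $\rr(C_{2k},C_n)\ge 2n$ for odd $n$. \qed

\end{document}
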